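\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}^{-}}
\newcommand{\cJ}{\mathcal{J}^{-}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the pointwise estimates for defocusing semilinear wave equations in $\R^{1+3}$ with small power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise estimates of Wei and Yang for the defocusing semilinear wave equation in $\R^{1+3}$ with power $1<p\leq 2$. It uses one conformal current and Gronwall's inequality for backward light cones whose vertices move along a null line. For $1<p<2$ the argument also improves the estimate inside the light cone.
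\end{abstract}

\section{Introduction}

This paper concerns the pointwise size of large solutions to the Cauchy problem
\begin{equation}\label{eq:NLW}
\Box\phi=-\pa_t^2\phi+\Delta\phi=|\phi|^{p-1}\phi,\quad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\R^{1+3}$, for $1<p\leq 2$.

Finite energy solutions are global for all $1<p<5$ by Ginibre--Velo \cite{GV}, but their decay becomes harder to prove as $p$ decreases. Strauss \cite{Strauss} obtained pointwise decay for $3\leq p<5$ from the conformal energy identity. Below $p=3$ the error term in that identity has the wrong sign. Pecher \cite{Pecher} controlled it by Gronwall's inequality in time and reached $p>\frac{1+\sqrt{13}}{2}$. With the $r$-weighted estimates of Dafermos--Rodnianski \cite{DR}, Yang proved decay for $p>2$ in \cite{Y1} and uniform boundedness for $\frac32<p\leq 2$ in \cite{Y2}. Wei and Yang \cite{WY3} then introduced multipliers adapted to null hyperplanes, following their two dimensional work \cite{WY2}. They obtained pointwise estimates for all $1<p\leq 2$, which give decay in time when $p>\sqrt2$.

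Our purpose is to give a simpler proof of the main theorem of \cite{WY3}. The data are measured as in that paper, by
\[
\E_{k,\gamma}=\sum_{l\leq k}\int_{\R^3}(1+|x|)^{\gamma+2l}(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2)+(1+|x|)^{\gamma}|\phi_0|^{p+1}\,dx.
\]

\begin{Thm}\label{thm:main}
Let $1<p\leq 2$ and $\E_{1,2}<\infty$. Then \eqref{eq:NLW} has a global solution $\phi$. If $1<p<2$, there is a constant $C$, depending only on $p$, such that
\[
|\phi(t,x)|\leq C\Big(\sqrt{\E_{1,2}}+\E_{0,2}^{\frac{p}{p+1}}\Big)(1+|t|+|x|)^{-\frac{p-1}{p+1}}\times
\begin{cases}
(1+|x|-|t|)^{-\frac{p-1}{p+1}}, & |x|\geq |t|,\\[2pt]
(1+|t|-|x|)^{\frac{1+p-p^2}{p+1}}, & |x|\leq |t|.
\end{cases}
\]
If $p=2$, then for each $0<\ep<\frac12$ there is a constant $C_\ep$, depending only on $\ep$, such that
\[
|\phi(t,x)|\leq C_\ep\Big(\sqrt{\E_{1,2}}+\E_{0,2}^{\frac{2-\ep}{3(1-\ep)}}\Big)(1+|t|+|x|)^{-\frac{1-2\ep}{3}}(1+||x|-|t||)^{-\frac{1-2\ep}{3}}.
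\]
\end{Thm}

\begin{Remark}
This contains Theorem 1.1 of \cite{WY3}, including the dependence on the data. The exterior estimate and the estimate for $p=2$ are the same as there. In the interior, with $U=1+|t|-|x|$ and $V=1+|t|+|x|$, the rate in \cite{WY3} is $V^{-\frac{(p-1)^2}{p+1}}U^{\frac{3-2p}{p+1}}$. Ours is that rate multiplied by $(U/V)^{\frac{(p-1)(2-p)}{p+1}}\leq 1$.
\end{Remark}

\begin{Remark}
For $1<p<2$ the theorem bounds $\|\phi(t)\|_{L^\infty}$ by a multiple of $(1+|t|)^{-\min\{p^2-2,\,p-1\}/(p+1)}$. This is faster than the rate given by \cite{WY3} when $\frac32<p<2$. The threshold $p>\sqrt2$ for decay is unchanged.
\end{Remark}

We now compare the two proofs. Both reduce the theorem, by Kirchhoff's formula and H\"older's inequality, to a weighted bound for $|\phi|^{p+1}$ on backward light cones. In \cite{WY3} this bound comes from the conformal Killing field
\[
X_0=u^2(\pa_t-\pa_1)+(x_2^2+x_3^2)(\pa_t+\pa_1)+2u(x_2\pa_2+x_3\pa_3),\quad u=t-x_1.
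\]
There $X_0$ is multiplied by a $p$-dependent weight, which gives the bulk term a sign, and the current is modified by a divergence free correction. Positivity of the flux is then checked in three cases, using a null frame adapted to $X_0$ and to the cone. A second energy estimate, for a Lorentz boost, is needed in $\{x_1\geq t\}$, and the two estimates are combined by splitting the cone.

We keep the field $X_0$ and replace these steps by two observations.

First, $X=X_0+\pa_t-\pa_1$ is causal everywhere, and it is a Killing field of the Minkowski metric divided by $1+u^2$. If the current is written in terms of $\sqrt{1+u^2}\,\phi$, its divergence is a multiple of $u|\phi|^{p+1}$, and its flux is positive by the dominant energy condition.

Second, the bulk term need not have a sign. When the vertex of the cone moves in the direction $\pa_t-\pa_1$, the cones sweep out volume at a rate proportional to the weight that appears in the flux of $X$. The energy inequality is therefore a Gronwall inequality for that flux. Integrating the resulting bound controls $|\phi|^{p+1}$ on the solid cone. This in turn controls the bulk term for the mirror image of $X$, so no boost is needed.

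Several ingredients are borrowed. The field $X_0$ and the use of its mirror image are due to Wei and Yang \cite{WY2,WY3}. The H\"older and absorption arguments in Section \ref{sec:pt} follow \cite{WY3}, within the scheme of \cite{Strauss,Pecher,Y1}. Applying Gronwall's inequality to a conformal identity is Pecher's idea \cite{Pecher}. Rescaling the metric to make a conformal multiplier Killing is a known device, see Lindblad--Sterbenz \cite{LS}, and Bieli--Szpak \cite{BS} used a conformal transformation for \eqref{eq:NLW} with $p\geq 3$. Our current is a twisted current in the sense of Holzegel--Warnick \cite{HW}, and $\sqrt{1+u^2}$ is the factor familiar from the lens transform for the Schr\"odinger equation \cite{Tao}. What we add is this choice of twist and the Gronwall argument along a null line.

\section{Preliminaries and notations}

We write $\langle\cdot,\cdot\rangle$ for the Minkowski metric of signature $(-,+,+,+)$ and use it to raise indices. Set
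\[
L=\pa_t+\pa_1,\quad \Lb=\pa_t-\pa_1,\quad u=t-x_1,\quad F=\frac{|\phi|^{p+1}}{p+1},\quad s_+=\max\{s,0\}.
\]
Implicit constants in $\les$ depend only on $p$ and, where they occur, on the parameters $\beta$ and $\ep$. We take $\phi$ real valued. For complex $\phi$, one sums each quadratic expression over the real and imaginary parts. By time reversal it is enough to treat $t\geq0$.

For $q=(t_0,x_0)$, let $\rho=|x-x_0|$ and $\om=(x-x_0)/\rho$. The solid backward cone and its lateral boundary are
\[
\cJ(q)=\{0\leq t\leq t_0-\rho\},\qquad \cN(q)=\{0\leq t= t_0-\rho\}.
\]
Both are empty if $t_0<0$. On $\cN(q)$ we use the measure $d\sigma=dx=\rho^2d\rho\,d\om$, and $\om$ always refers to the vertex of the cone under consideration.

For a covector $\xi$ and vectors $Y,Z$, put
\[
Q[\xi](Y,Z)=\xi(Y)\xi(Z)-\tfrac12\langle Y,Z\rangle\,\xi^\mu\xi_\mu.
\]
With $|\xi|$ the Euclidean norm, we have $Q[\xi](Y,\pa_t)=\frac12Y^0|\xi|^2+\xi_0Y^i\xi_i$. Hence
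\begin{equation}\label{eq:DEC}
0\leq Q[\xi](Y,\pa_t)\leq Y^0|\xi|^2\quad\text{and}\quad Q[\xi](Y,Z)\geq 0
\end{equation}
for future directed causal $Y,Z$. The second statement, the dominant energy condition, follows from the first by Lorentz invariance and continuity.

Finally we recall the standard existence theory. Hardy's inequality $\|\phi_0\|_{L^2}\les\||x|\nabla\phi_0\|_{L^2}$, which applies because $\phi_0\in L^{p+1}$, gives $\|\phi_0\|_{L^2}^2\les\E_{0,2}$. Thus $(\phi_0,\phi_1)\in H^2\times H^1$. Since $2<2p\leq4$, the map $\phi\mapsto|\phi|^{p-1}\phi$ is Lipschitz from bounded sets of $H^1$ to $L^2$. For such a nonlinearity there is a unique local solution in $H^1\times L^2$, which continues as long as this norm stays bounded and which preserves $H^2\times H^1$ regularity (see \cite{Segal} or \cite[Chapters 4 and 6]{CH}). The conserved energy bounds $\|\pa\phi(t)\|_{L^2}$, so $\|\phi(t)\|_{L^2}$ grows at most linearly. The solution is therefore global, with
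\[
\phi\in C(\R;H^2)\cap C^1(\R;H^1)\cap C^2(\R;L^2).
\]
In particular $\phi$ is continuous, and bounded on $[0,T]\times\R^3$ for every $T$. The current used below lies in $W^{1,1}_{loc}(\R^{1+3})$, so the divergence theorem applies to it on $\cJ(q)$.

\section{Weighted flux estimates through backward light cones}

The theorem rests on the following bound.

\begin{Prop}\label{prop:flux}
Let $1<p\leq2$ and $q=(t_0,r_0,0,0)$ with $t_0,r_0\geq0$. Put
\[
u_0=1+|t_0-r_0|,\quad v_0=1+t_0+r_0,\quad A=(1+(t_0-r_0)_+)^{2-p}.
\]
Then
\[
\int_{\cN(q)}\big(u_0+(1+\om_1)v_0\big)|\phi|^{p+1}d\sigma\les A\,\E_{0,2}.
\]
\end{Prop}

We derive it from a single energy inequality for the fluxes
\[
P_\pm(q)=\int_{\cN(q)}(1\pm\om_1)F\,d\sigma.
\]

\begin{Lem}\label{lem:energy}
There is an absolute constant $C$ such that, for all $q=(t_0,r_0,0,0)$ with $t_0,r_0\in\R$,
\begin{equation}\label{eq:energy}
\big(1+(t_0\pm r_0)^2\big)P_\pm(q)\leq C\E_{0,2}+2(3-p)\iint_{\cJ(q)}(t\pm x_1)F\,dxdt.
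\end{equation}
\end{Lem}

\begin{proof}
The reflection $x_1\mapsto-x_1$ preserves the equation and $\E_{0,2}$ and exchanges the two signs. So we treat the minus sign, and we may assume $t_0>0$.

Let $w=\sqrt{1+u^2}$, $y=(0,x_2,x_3)$, $S=t\pa_t+x\cdot\nabla$, and define
\[
X=w^2\Lb+|y|^2L+2u\,y\cdot\nabla=\Lb+\langle S,S\rangle L-2\langle S,L\rangle S.
\]
The first expression gives
\[
X^0=w^2+|y|^2,\quad \langle X,X\rangle=-4|y|^2,\quad Xu=2w^2,\quad Xw=2uw.
\]
In particular $X$ is future directed and causal. Since $u=-\langle S,L\rangle$, the second expression gives, for the derivative in any direction $Y$,
\begin{equation}\label{eq:CK}
D_YX=2\langle S,Y\rangle L-2\langle Y,L\rangle S+2uY,\quad\text{so}\quad \langle D_YX,Y\rangle=2u\langle Y,Y\rangle.
\end{equation}
Thus $\dv X=8u$ and $\dv(w^{-2}X)=4uw^{-2}$. Put $\psi=w\phi$ and $\xi=w^{-1}d\psi$, and define the current
\[
J(Y)=Q[\xi](X,Y)-\langle X,Y\rangle F,\quad\text{that is,}\quad
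J_\mu=w^{-2}\big(X\psi\,\pa_\mu\psi-\tfrac12X_\mu\,\pa^\nu\psi\,\pa_\nu\psi\big)-X_\mu F.
\]

\emph{The divergence.} Every smooth function of $u$ solves the free wave equation, so
\[
\pa^\mu(w^{-2}\pa_\mu\psi)=w^{-1}\Box\phi-\phi\,\Box(w^{-1})=w^{-1}\Box\phi.
\]
Using \eqref{eq:CK} and $w^{-1}X\psi=X\phi+2u\phi$, we find
\begin{align*}
\pa^\mu J_\mu&=w^{-1}X\psi\,\Box\phi+\big(2uw^{-2}-\tfrac12\dv(w^{-2}X)\big)\pa^\nu\psi\,\pa_\nu\psi-XF-8uF\\
&=(X\phi+2u\phi)|\phi|^{p-1}\phi-XF-8uF=-2(3-p)uF.
\end{align*}
With the null generator $N=\pa_t-\om\cdot\nabla$ of the cone, the divergence theorem on $\cJ(q)$ reads
\begin{equation}\label{eq:stokes}
\int_{\cN(q)}J(N)\,d\sigma=\int_{\{t=0,\ \rho\leq t_0\}}J(\pa_t)\,dx+2(3-p)\iint_{\cJ(q)}uF\,dxdt.
\end{equation}

\emph{The flux.} By \eqref{eq:DEC}, $J(N)\geq-\langle X,N\rangle F$. By \eqref{eq:CK} with $Y=N$, the quantity $\langle X,N\rangle$ is constant along each generator. We may therefore evaluate it at the vertex, where $X=(1+(t_0-r_0)^2)\Lb$. This gives
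\[
J(N)\geq\big(1+(t_0-r_0)^2\big)(1-\om_1)F.
\]

\emph{The data.} At $t=0$ we have $X^0=1+|x|^2$. Write $\xi=d\phi+uw^{-2}\phi\,du$. The quadratic form $Q[\,\cdot\,](X,\pa_t)$ is nonnegative, and $Q[du](X,\pa_t)=Xu\,\pa_tu=2w^2$ because $du$ is null. Hence, by \eqref{eq:DEC},
\[
J(\pa_t)\leq 2Q[d\phi](X,\pa_t)+4u^2w^{-2}\phi^2+X^0F\leq(1+|x|^2)(2|\pa\phi|^2+F)+4\phi^2.
\]
By Hardy's inequality the first term on the right of \eqref{eq:stokes} is at most $C\E_{0,2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Move the vertex along the null line through $q$ with direction $\Lb$:
\[
q_s=q+\tfrac12(s-t_0+r_0)(1,-1,0,0),\qquad G(s)=P_-(q_s),\qquad s\in\R.
\]
Then $u(q_s)=s$ and $q_{t_0-r_0}=q$. The function $G$ is locally bounded and vanishes for $s$ sufficiently negative. The cone $\cN(q_s)$ is the part in $\{t\geq0\}$ of the graph of
\[
h_s(x)=t(q_s)-|x-x(q_s)|,\quad\text{and}\quad \pa_sh_s(x)=\tfrac12(1-\om_1)\geq0
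\]
for $x$ off the $x_1$-axis. Substituting $t=h_\tau(x)$ for each such $x$, we get
\begin{equation}\label{eq:sweep}
\iint_{\cJ(q_s)}g\,dxdt=\frac12\int_{-\infty}^s\int_{\cN(q_\tau)}(1-\om_1)g\,d\sigma\,d\tau
\end{equation}
for every continuous $g$.

Take $g=uF$ and note that $u=\tau-\rho(1+\om_1)\leq\tau$ on $\cN(q_\tau)$. Then \eqref{eq:energy} at $q_s$, with the minus sign, yields
\[
(1+s^2)G(s)\leq C\E_{0,2}+(3-p)\int_0^{s_+}\tau G(\tau)\,d\tau.
\]
By Gronwall's inequality,
\begin{equation}\label{eq:G}
(1+s^2)G(s)\leq C\E_{0,2}\exp\Big(\int_0^{s_+}\frac{(3-p)\tau}{1+\tau^2}\,d\tau\Big)=C\E_{0,2}(1+s_+^2)^{\frac{3-p}{2}}.
\end{equation}
At $s=t_0-r_0$ this gives $u_0P_-(q)\les A\,\E_{0,2}$.

We claim that also $v_0P_+(q)\les A\,\E_{0,2}$. The proof of \eqref{eq:G} did not use the sign of $r_0$, so by reflection $v_0P_+(q)\les v_0^{2-p}\E_{0,2}$. This is the claim when $p=2$. When $p<2$, \eqref{eq:sweep} with $g=F$ and \eqref{eq:G} give
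\[
\iint_{\cJ(q)}F\,dxdt=\frac12\int_{-\infty}^{t_0-r_0}G(s)\,ds\les A\,\E_{0,2}.
\]
Since $t+x_1\leq v_0$ on $\cJ(q)$, \eqref{eq:energy} with the plus sign now gives $v_0^2P_+(q)\les(1+v_0A)\E_{0,2}$, and the claim follows.

Finally $u_0\leq v_0$ implies $u_0+(1+\om_1)v_0\leq(1-\om_1)u_0+2(1+\om_1)v_0$. The proposition follows from the bounds for $P_-$ and $P_+$.
\end{proof}

\section{Pointwise estimates for the solution}\label{sec:pt}

We now prove Theorem \ref{thm:main}. After a rotation, the point under consideration is $q=(t_0,r_0,0,0)$ with $t_0,r_0\geq0$. We keep the notation $u_0,v_0,A$. Kirchhoff's formula reads
\begin{equation}\label{eq:K}
\phi(q)=\phi^{lin}(q)-\frac1{4\pi}\int_{\cN(q)}|\phi|^{p-1}\phi\,\frac{d\sigma}{\rho},
\end{equation}
where $\phi^{lin}$ is the free wave with data $(\phi_0,\phi_1)$.

The free wave obeys the standard bound
\begin{equation}\label{eq:lin}
|\phi^{lin}(q)|\les v_0^{-1}\sqrt{\E_{1,2}},
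\end{equation}
whose proof we include for completeness. By density we may take the data in $C_c^\infty$. Let $a(\rho)$ and $b(\rho)$ be the means of $\phi_0$ and $\phi_1$ over the sphere $|x-x_0|=\rho$. Then
\[
\phi^{lin}(q)=a(t_0)+t_0a'(t_0)+t_0b(t_0)=\int_{t_0}^\infty\big((\rho-2t_0)a''(\rho)-t_0b'(\rho)\big)d\rho,
\]
so that
\[
|\phi^{lin}(q)|\les\int_{\rho>t_0}\frac{|\nabla^2\phi_0|+|\nabla\phi_1|}{\rho}\,dx\les\sqrt{\E_{1,2}}\,\Big(\int_{\rho>t_0}\frac{dx}{(1+|x|)^4\rho^2}\Big)^{\frac12}.
\]
In the last integral the region $\rho\geq v_0/4$ contributes $O(v_0^{-2})$. On $t_0<\rho<v_0/4$ we have $1+|x|\geq v_0-t_0-\rho\geq v_0/2$, so this region contributes $O(v_0^{-3})$. This proves \eqref{eq:lin}.

For the nonlinear term, let $W=u_0+(1+\om_1)v_0$ and $1<\beta<2$. Since $t_0\leq v_0$,
\[
\int_{\cN(q)}W^{-\beta}\rho^{-\beta-1}d\sigma=2\pi\int_0^{t_0}\rho^{1-\beta}d\rho\int_0^2(u_0+\theta v_0)^{-\beta}d\theta\les t_0^{2-\beta}v_0^{-1}u_0^{1-\beta}\leq(u_0v_0)^{1-\beta}.
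\]
H\"older's inequality and Proposition \ref{prop:flux} then give
\begin{equation}\label{eq:H}
\begin{split}
\int_{\cN(q)}|\phi|^{\frac{(p+1)\beta}{\beta+1}}\frac{d\sigma}{\rho}
&\leq\Big(\int_{\cN(q)}W|\phi|^{p+1}d\sigma\Big)^{\frac{\beta}{\beta+1}}\Big(\int_{\cN(q)}W^{-\beta}\rho^{-\beta-1}d\sigma\Big)^{\frac1{\beta+1}}\\
&\les(A\,\E_{0,2})^{\frac{\beta}{\beta+1}}(u_0v_0)^{-\frac{\beta-1}{\beta+1}}.
\end{split}
\end{equation}
Note also that the factor in \eqref{eq:lin} satisfies $v_0^{-1}\leq(u_0v_0)^{-\frac12}\leq(u_0v_0)^{-\frac{\beta-1}{\beta+1}}$.

\medskip
\emph{The case $1<p<2$.} Take $\beta=p$. From \eqref{eq:K}--\eqref{eq:H} and $A\geq1$,
\[
|\phi(q)|\les\Big(\sqrt{\E_{1,2}}+\E_{0,2}^{\frac{p}{p+1}}\Big)A^{\frac{p}{p+1}}(u_0v_0)^{-\frac{p-1}{p+1}}.
\]
Here $A=1$ if $r_0\geq t_0$, and $A=u_0^{2-p}$ if $r_0\leq t_0$. Since $p(2-p)-(p-1)=1+p-p^2$, this is the stated estimate in both regions.

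\medskip
\emph{The case $p=2$.} Now $A=1$. Fix $T>0$ and put
\[
M=\sup_{[0,T]\times\R^3}|\phi|<\infty,\qquad B=\E_{0,2}^{\frac{2-\ep}{3}}.
\]
For $t_0\leq T$, use $|\phi|^2\leq M^\ep|\phi|^{2-\ep}$ in \eqref{eq:K}, and apply \eqref{eq:H} with $\beta=\frac{2-\ep}{1+\ep}\in(1,2)$. We obtain
\begin{equation}\label{eq:p2}
|\phi(q)|\les\big(\sqrt{\E_{1,2}}+M^\ep B\big)(u_0v_0)^{-\frac{1-2\ep}{3}}.
\end{equation}
Taking the supremum gives $M\les\sqrt{\E_{1,2}}+M^\ep B$. By Young's inequality, $M^\ep B\leq\delta M+C_{\delta,\ep}B^{\frac1{1-\ep}}$ for every $\delta>0$. Choosing $\delta$ small, we conclude that
\[
M+M^\ep B\les\sqrt{\E_{1,2}}+B^{\frac1{1-\ep}}=\sqrt{\E_{1,2}}+\E_{0,2}^{\frac{2-\ep}{3(1-\ep)}},
\]
uniformly in $T$. Inserting this in \eqref{eq:p2} completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BS}
R.~Bieli and N.~Szpak.
\newblock Large data pointwise decay for defocusing semilinear wave equations.
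\newblock 2010. arXiv:1002.3623.

\bibitem{CH}
T.~Cazenave and A.~Haraux.
\newblock {\em An Introduction to Semilinear Evolution Equations}.
\newblock Oxford University Press, 1998.

\bibitem{DR}
M.~Dafermos and I.~Rodnianski.
\newblock A new physical-space approach to decay for the wave equation with applications to black hole spacetimes.
\newblock In {\em XVIth International Congress on Mathematical Physics}, pages 421--432. World Sci. Publ., 2010.

\bibitem{GV}
J.~Ginibre and G.~Velo.
\newblock The global Cauchy problem for the nonlinear Klein-Gordon equation.
\newblock {\em Math. Z.}, 189(4):487--505, 1985.

\bibitem{HW}
G.~Holzegel and C.~Warnick.
\newblock Boundedness and growth for the massive wave equation on asymptotically anti-de Sitter black holes.
\newblock {\em J. Funct. Anal.}, 266, 2014. arXiv:1209.3308.

\bibitem{LS}
H.~Lindblad and J.~Sterbenz.
\newblock Global stability for charged scalar fields on Minkowski space.
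\newblock {\em Int. Math. Res. Pap.}, 2006. arXiv:math/0410499.

\bibitem{Pecher}
H.~Pecher.
\newblock Decay of solutions of nonlinear wave equations in three space dimensions.
\newblock {\em J. Funct. Anal.}, 46(2):221--229, 1982.

\bibitem{Segal}
I.~Segal.
\newblock Non-linear semi-groups.
\newblock {\em Ann. of Math. (2)}, 78:339--364, 1963.

\bibitem{Strauss}
W.~Strauss.
\newblock Decay and asymptotics for $\Box u=F(u)$.
\newblock {\em J. Funct. Anal.}, 2:409--457, 1968.

\bibitem{Tao}
T.~Tao.
\newblock A pseudoconformal compactification of the nonlinear Schr\"odinger equation and applications.
\newblock {\em New York J. Math.}, 15, 2009. arXiv:math/0606254.

\bibitem{WY2}
D.~Wei and S.~Yang.
\newblock On the global behaviors for defocusing semilinear wave equations in $\R^{1+2}$.
\newblock 2020. arXiv:2003.02399.

\bibitem{WY3}
D.~Wei and S.~Yang.
\newblock On the defocusing semilinear wave equations in three space dimension with small power.
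\newblock 2021. arXiv:2104.11419.

\bibitem{Y1}
S.~Yang.
\newblock Pointwise decay for semilinear wave equations in $\R^{1+3}$.
\newblock 2019. arXiv:1908.00607.

\bibitem{Y2}
S.~Yang.
\newblock Uniform bound for solutions of semilinear wave equations in $\R^{1+3}$.
\newblock 2019. arXiv:1910.02230.

\end{thebibliography}

\end{document}
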